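# A short proof of Leuschke's global dimension bound for curve singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a reduced complete local ring of dimension one, normalized in $n$ steps by taking endomorphism rings of maximal ideals. Let $M$ be the direct sum of the rings that occur. Leuschke's theorem says that $\operatorname{End}_R(M)$ has global dimension at most $n+1$. We prove this by one induction on submodules of free modules, using only the elementary inequalities for projective dimension. The argument works for chains of arbitrary rings, with no finiteness hypothesis. We also show that the bound is attained for every $n$.

## 1. Introduction

Let $R$ be a reduced complete Noetherian local ring of dimension one. Form a tree of such rings with root $R$ as follows. A discrete valuation ring (DVR) is a leaf. The children of any other vertex $(S,\mathfrak m_S)$ are the local direct factors of $\operatorname{End}_S(\mathfrak m_S)$.

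This is the Grauert–Remmert normalization process. The tree is finite, because the normalization is a finite $R$-module and $\operatorname{End}_S(\mathfrak m_S)\ne S$ unless $S$ is a DVR. Let $\mathcal E(R)$ be its set of vertices, and let $n$ be its height, the length of the longest chain from the root to a leaf.

**Theorem A** (Leuschke [L, Theorem 1.4]). *If $M=\bigoplus_{S\in\mathcal E(R)}S$, then $\operatorname{End}_R(M)^{\mathrm{op}}$ has global dimension at most $n+1$.*

### Previous proofs

The construction goes back to an idea of König [K]. There are three approaches to its global dimension.

* **Approximations.** Leuschke constructs a $\operatorname{Hom}(M,-)$-exact resolution of length $n$ for each torsion-free module, and transfers it to the endomorphism ring by projectivization. (In the arXiv version this is applied to a second syzygy, which as written gives $n+2$.)
* **Heredity chains.** Burban, Drozd and Gavran [BDG, Theorem 2.6] write the endomorphism ring as a matrix ring and show that an Artinian quotient is quasi-hereditary. This gives the bound $2n$ for $n\geq1$.
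* **Rejective chains.** The shortest earlier route to $n+1$ known to me is Iyama's [I, Example 2.2.3(2)]; see also [M, Theorem 1.1]. It applies to noncommutative orders. One verifies that the overrings define a chain of cosemisimple left rejective subcategories, and then applies his general theorem on such chains.

Ringel [R] gives a concise form of Iyama's method for Artin algebras. It uses radical maps to control the composition factors of standard modules, bounds the projective dimensions of the simple modules by induction, and then uses the fact that simple modules determine the global dimension.

### What is new

The contribution is a direct proof of the following statement, of which Theorem A is a special case up to Morita equivalence.

**Theorem B.** *Let $R_0\subseteq R_1\subseteq\dots\subseteq R_n$ be rings with the same identity, not necessarily commutative or Noetherian. Let $\Gamma=(\Gamma_{jk})_{0\le j,k\le n}$ be the ring of matrices with $(j,k)$ entry in*
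$$\Gamma_{jk}=\{a\in R_n : aR_k\subseteq R_j\}.$$
*For $i<n$, let $I_i$ be the ideal $\Gamma_{i,i+1}$ of $R_i$. Suppose that each $R_i/I_i$ is semisimple and that $R_n$ has right global dimension at most $1$. Then $\Gamma$ has right global dimension at most $n+1$.*

The proof reads a submodule of a free $\Gamma$-module as a descending chain of $n+1$ groups, and flattens that chain one step at a time. Each step costs at most one in projective dimension. No approximations, projectivization, radicals, Krull–Schmidt decompositions, composition series or simple $\Gamma$-modules are used. Nor is any result on rejective chains or quasi-hereditary rings.

The flattening has antecedents. Applied to $\Gamma$ itself, it gives the chain of ideals displayed in [BDG]. For Artin algebras, filtering submodules of projectives by standard modules goes back, in dual form, to Dlab and Ringel [DR, Lemma 4.1]; see [R, Appendix]. The point here is that one explicit formula flattens every submodule of a free module, and that this alone closes the induction.

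Sections 2 and 3 contain the whole proof of Theorem A. Section 4 is a supplement on sharpness. The independent theorem of [L] on finite Cohen–Macaulay type is already a direct application of the depth lemma and is not treated here.

## 2. Proof of Theorem B

Modules are right modules. We use three elementary facts about projective dimension.

* A direct summand of a direct sum of copies of $Y$ has projective dimension at most $\operatorname{pd}Y$.
* If $Y'\subseteq Y$, then $\operatorname{pd}Y\le\max\{\operatorname{pd}Y',\operatorname{pd}Y/Y'\}$.
* If $Y'\subseteq Y$ and $Y$ is projective, then $\operatorname{pd}Y/Y'\le 1+\operatorname{pd}Y'$.

Note that $\Gamma_{jk}\subseteq R_j$, with equality when $k\le j$.

If $V$ is a free $R_n$-module, then $\Gamma$ acts on the row vectors $V^{n+1}$ by matrix multiplication. Call a $\Gamma$-submodule $X$ of such a $V^{n+1}$ a *flag*. Since $\Gamma$ contains the matrix units $e_{jk}$ for $k\le j$, a flag is the direct sum of its coordinate groups, and these decrease:
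$$X=(X_0,\dots,X_n),\qquad X_0\supseteq\dots\supseteq X_n,\qquad X_j\Gamma_{jk}\subseteq X_k .$$
In particular $X_j$ is an $R_j$-module.

Each row of $\Gamma$ is a flag, and $\Gamma$ is the direct sum of its rows. Hence the rows are projective, and every submodule of a free $\Gamma$-module is a flag.

**Claim.** *If $X$ is a flag with $X_0=\dots=X_i$, then $\operatorname{pd}X\le n-i$.*

For $i=0$ the condition is vacuous. So the claim gives $\operatorname{pd}X\le n$ for every submodule $X$ of a free module, and the theorem follows.

*Proof of the claim.* We use descending induction on $i$.

Let $i=n$. The submodule $X_n$ of $V$ is a projective $R_n$-module. So $X=(X_n,\dots,X_n)$ is a summand of a direct sum of copies of the last row $(R_n,\dots,R_n)$ of $\Gamma$, and is projective.

Let $i<n$, and flatten $X$ by replacing each of $X_0,\dots,X_i$ with $X_{i+1}$:
$$X'=(X_{i+1},\dots,X_{i+1},X_{i+2},\dots,X_n).$$
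This is again a flag. Indeed, $X'_j$ is an $R_j$-module and $\Gamma_{jk}\subseteq R_j$, so
$$X'_j\Gamma_{jk}\subseteq X'_j\cap X_k\subseteq X_{i+1}\cap X_k=X'_k .$$
The same construction applies to row $i$ of $\Gamma$, which is $P=(R_i,\dots,R_i,I_i,\dots)$. By induction, both $X'$ and $P'$ have projective dimension at most $n-i-1$.

Put $W=X_i/X_{i+1}$ and $D=R_i/I_i$. Then
$$X/X'=(W,\dots,W,0,\dots,0),\qquad P/P'=(D,\dots,D,0,\dots,0).$$
On both quotients a matrix acts through its upper left $(i+1)\times(i+1)$ block, whose entries lie in $R_i$. Thus $R_i$-linear maps, applied in each coordinate, are $\Gamma$-linear.

Since $X_iI_i\subseteq X_{i+1}$, the group $W$ is a module over the semisimple ring $D$, so it is a summand of a direct sum of copies of $D$. Therefore $X/X'$ is a summand of a direct sum of copies of $P/P'$, and
$$\operatorname{pd}X\le\max\{\operatorname{pd}X',\ \operatorname{pd}P/P'\}\le\max\{\operatorname{pd}X',\ 1+\operatorname{pd}P'\}\le n-i.\qquad\blacksquare$$

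## 3. Proof of Theorem A

Let $R_i$ be the product of the vertices of depth $i$ and the leaves of depth less than $i$. Then $R_{i+1}=\prod_S\operatorname{End}_S(\mathfrak m_S)$, where $S$ runs over the local factors of $R_i$. So
$$R=R_0\subseteq R_1\subseteq\dots\subseteq R_n$$
is a chain of subrings of the total quotient ring $K$ of $R$.

This chain satisfies the hypotheses of Theorem B. The ideal $\prod_S\mathfrak m_S$ of $R_i$ is stable under $R_{i+1}$, so it lies in $I_i$. Hence $R_i/I_i$ is a finite product of fields. The ring $R_n$ is a finite product of DVRs, so it has global dimension $1$.

Any $R$-linear map $f:R_k\to R_j$ localizes to a $K$-linear map $K\to K$, so it is multiplication by $f(1)$. Thus
$$\Gamma=\operatorname{End}_R(R_0\oplus\dots\oplus R_n).$$
The module $R_0\oplus\dots\oplus R_n$ is $M$ with some summands repeated, so $\Gamma$ is Morita equivalent to $\operatorname{End}_R(M)$. By Theorem B, every right $\operatorname{End}_R(M)$-module, that is, every left $\operatorname{End}_R(M)^{\mathrm{op}}$-module, has projective dimension at most $n+1$. $\blacksquare$

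The choice of side is immaterial. The ring $\operatorname{End}_R(M)$ is a finite $R$-algebra, hence Noetherian on both sides, and the left and right global dimensions of such a ring agree [A, Corollary 5].

## 4. The bound is sharp

Mousavidehshikh [M] obtained arbitrarily large global dimensions from a different chain of overrings, which adjoins one monomial at a time. The following example concerns Leuschke's own chain. I do not know an earlier reference for it.

**Proposition.** *For every $n\ge0$ there is a ring $R$ as in Theorem A whose tree has height $n$ and for which $\operatorname{End}_R(M)$ has global dimension exactly $n+1$.*

*Proof.* Let $F$ be a field and $T=F[[t]]$. For $n=0$, take $R=T$. Now let $n\ge1$. For $L\subseteq T$, write $(L:L)=\{a\in F((t)):aL\subseteq L\}$.

*Construction.* By descending induction we construct $F$-subalgebras $R_i\subseteq T$, each containing a nonzero ideal of $T$, and $R_i$-modules $L_i$ with
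$$R_i\subseteq L_i\subseteq T,\qquad (L_i:L_i)=R_i .$$
Start with $R_n=L_n=T$. Given $R_{i+1}$ and $L_{i+1}$, choose $x=t^b$ with $b\ge1$ and $xT\subseteq R_{i+1}$. Put
$$\mathfrak m_i=x^3L_{i+1},\qquad R_i=F+\mathfrak m_i,\qquad L_i=F+Fx+\mathfrak m_i .$$

Then $\mathfrak m_i$ is an ideal of $R_{i+1}$ with $x^4T\subseteq\mathfrak m_i\subseteq x^3T$. So $R_i$ is a ring and $L_i$ is an $R_i$-module. The $F$-algebra $(L_i:L_i)$ lies between $R_i$ and $L_i$. It equals $R_i$, because $\dim_F L_i/R_i=1$ and $x^2\notin L_i$. This completes the inductive step.

The ring $R_i$ is finite over $F[[x^4]]$, so it is a complete Noetherian local domain of dimension one, with maximal ideal $\mathfrak m_i$. We have $(\mathfrak m_i:\mathfrak m_i)=R_{i+1}$ and $x\in R_{i+1}\setminus R_i$, so $R_i$ is not a DVR for $i<n$. Hence the tree of $R=R_0$ is the chain $R_0\subsetneq\dots\subsetneq R_n$, and $M=\bigoplus_j R_j$.

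*The lower bound.* For $i<n$, with $x$ as chosen at that step, there is an exact sequence
$$0\longrightarrow\mathfrak m_i\xrightarrow{\ c\mapsto(-xc,\,c)\ }R_i^2\xrightarrow{\ (a,c)\mapsto a+xc\ }L_i\longrightarrow0. \tag{$*$}$$
It does not split over $R$. A splitting would be $R_i$-linear, by clearing denominators, and would make $\mathfrak m_i$ free and $R_i$ a DVR.

Every $R$-linear map $f:R_j\to L_i$ lifts to $R_i^2$. For $j\le i$, it suffices to lift $f(1)$. For $j>i$, the image $f(1)R_j$ is stable under multiplication by $x$. If $y\in L_i$ and $xy,\,x^2y\in L_i$, then reduction modulo $x^3T$ shows that $y\in\mathfrak m_i$. So the image of $f$ lies in $R_i$, and $(f,0)$ is a lift.

Put $H_i=\operatorname{Hom}_R(M,L_i)$. Since $\mathfrak m_i\cong L_{i+1}$, we get exact sequences of right $\operatorname{End}_R(M)$-modules
$$0\longrightarrow H_{i+1}\longrightarrow\operatorname{Hom}_R(M,R_i)^2\longrightarrow H_i\longrightarrow0$$
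with projective middle terms. They do not split, since their components at the summand $R$ of $M$ are the sequences $(*)$.

As $H_n$ is projective, it follows that $\operatorname{pd}H_i=n-i$. Finally $H_0\subseteq H_n$, so $\operatorname{pd}(H_n/H_0)=n+1$. Theorem A gives the matching upper bound. $\blacksquare$

## References

[A] M. Auslander, *On the dimension of modules and algebras (III). Global dimension*, Nagoya Math. J. 9 (1955), 67–77.

[BDG] I. Burban, Yu. Drozd and V. Gavran, *Singular curves and quasi-hereditary algebras*, arXiv:1503.04565.

[DR] V. Dlab and C. M. Ringel, *The module theoretical approach to quasi-hereditary algebras*, in: Representations of Algebras and Related Topics, London Math. Soc. Lecture Note Ser. 168 (1992), 200–224.

[I] O. Iyama, *Rejective subcategories of artin algebras and orders*, arXiv:math/0311281.

[K] S. König, *Every order is the endomorphism ring of a projective module over a quasi-hereditary order*, Comm. Algebra 19 (1991), 2395–2401.

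[L] G. J. Leuschke, *Endomorphism rings of finite global dimension*, Canad. J. Math. 59 (2007), 332–342. Numbering follows arXiv:math/0505323.

[M] A. Mousavidehshikh, *Constructing endomorphism rings of large finite global dimension*, arXiv:1808.01704.

[R] C. M. Ringel, *Iyama's finiteness theorem via strongly quasi-hereditary algebras*, arXiv:0912.5001.
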